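# Model checking TeamLTL is $\Sigma^1_1$-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decidability of model checking for LTL under synchronous team semantics has been open since the logic was introduced. We show that the problem is $\Sigma^1_1$-complete, already for a fixed disjunction of two response properties. The upper bound holds with dependence atoms, inclusion atoms and Boolean disjunction. We also show that TeamLTL entailment is $\Pi^1_2$-complete, that TeamLTL validity is decidable, and that model checking inquisitive LTL is equivalent to second-order arithmetic. The lower bounds simulate a partially ordered quantifier using only Boolean variables.

## 1. Introduction

TeamLTL, introduced by Krebs, Meier, Virtema and Zimmermann [2], evaluates an LTL formula on a set of traces, called a *team*. Temporal operators advance all traces in lockstep, and disjunction splits the team. The logic specifies hyperproperties such as bounded termination. Its *model-checking problem* asks whether the set of traces of a finite Kripke structure satisfies a formula.

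### Previous results

- Model checking is PSPACE-hard, and NEXPTIME-hard with dependence atoms. Without disjunction it is in PSPACE [2, 3].
- It is decidable for the left-flat and the $k$-coherent fragments (Virtema, Hofmann, Finkbeiner, Kontinen and Yang [4]).
- It is undecidable for some extensions that are not downward closed. It is $\Sigma^0_1$-hard with both inclusion atoms and Boolean disjunction, and $\Sigma^1_1$-hard if a universal subteam quantifier is also added [4]. With Boolean negation it is equivalent to third-order arithmetic (Lück [5]).
- Bozzelli, Litak, Mittelmann and Murano [6] introduced the related logic InqLTL. They proved decidability for its left-positive fragment, and hardness for second-order arithmetic for its extension by Boolean negation.

The problem for TeamLTL itself is left open in [2, 3]. The recent paper [6] again lists decidability as open, both for TeamLTL and for its extensions by dependence or inclusion atoms.

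### New results

**Theorem A.** Model checking TeamLTL is $\Sigma^1_1$-complete. It is $\Sigma^1_1$-hard for the fixed formula
$$\mathsf G(\neg a\vee \mathsf F b)\ \vee\ \mathsf G(\neg c\vee \mathsf F d).$$
It remains in $\Sigma^1_1$ when Boolean disjunction and arbitrary generalised atoms, including dependence and inclusion atoms, are added.

**Theorem B.** Entailment and equivalence of TeamLTL formulas are $\Pi^1_2$-complete.

**Theorem C.** Validity of TeamLTL formulas is decidable.

**Theorem D.** Model checking and validity for InqLTL, without Boolean negation, are many-one equivalent to truth in second-order arithmetic.

Temporal depth two in Theorem A is optimal, because formulas of depth one lie in the decidable left-flat fragment [4]. Each of the two disjuncts alone has decidable model checking, being equivalent to a left-positive InqLTL formula [6]. Theorem A also shows that their disjunction is not expressible in any logic with decidable model checking, such as HyperQPTL. I know of no earlier decidability or undecidability results for the problems in Theorems B–D.

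### The idea and its sources

Ebbing, Hella, Lohmann and Virtema [1] showed that team semantics can express partially ordered quantification even when only Boolean variables may be dependent. They represent a value $y$ by a Boolean variable $\alpha$ satisfying $z=y\leftrightarrow\alpha$, where $z$ sweeps through the domain.

TeamLTL has only Boolean variables, but time can play the role of $z$. We represent a number by a proposition that is true at exactly one time. If $a$ and $b$ represent $x\le y$, then $\mathsf G(\neg a\vee\mathsf F b)$ says that $x$ determines $y$. Negating $b$ and taking a disjunction of two such formulas lets us express the Henkin quantifier
$$\begin{pmatrix}\forall x&\exists y\ge x\\ \forall x'&\exists y'\ge x'\end{pmatrix}Q(x,y,x',y'),$$
where the Kripke structure lists the tuples that violate $Q$. Theorems B and D also simulate the Boolean dependence atoms of [1], in order to quantify over sets. The upper bound adapts the successful evaluations of [1, §5].

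Several other ingredients have precedents. Reading a team as a set of clauses for a disjunction of dependence atoms is due to Jarmo Kontinen [7]. High undecidability through recurring counter machines goes back to [8], and Finkel [9] treats real-time machines with input. Simulating second-order quantifiers by intuitionistic implication follows Yang [10]; see also [11]. Theorem C uses the classical argument bounding decision-tree depth by certificate size [12].

## 2. Preliminaries

Let $\mathbb N=\{0,1,\dots\}$. Hardness refers to computable many-one reductions. The true $\Sigma^1_1$ sentences of arithmetic form a $\Sigma^1_1$-complete set, and likewise for $\Pi^1_2$ [13]. We identify subsets of $\mathbb N$ with elements of $2^{\mathbb N}$.

A *trace* over a finite set $AP$ is a map $t:\mathbb N\to2^{AP}$. Equivalently, it is a truth assignment to the variables $(p,i)\in AP\times\mathbb N$. A *Kripke structure* $K$ is a finite directed graph with states labelled by subsets of $AP$, one initial state, and no dead ends. The team $T(K)$ consists of the label sequences of the infinite paths from the initial state.

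TeamLTL formulas are built from literals $p,\neg p$ using $\wedge,\vee,\mathsf X,\mathsf U,\mathsf R$. For a team $T$ and a time $i$:

- A literal holds at $(T,i)$ if it holds at time $i$ on every trace in $T$.
- $\varphi\wedge\psi$ holds if both conjuncts hold.
- $\varphi\vee\psi$ holds if $T=T_1\cup T_2$ with $(T_1,i)\models\varphi$ and $(T_2,i)\models\psi$.
- $\mathsf X\varphi$ holds if $(T,i+1)\models\varphi$.
- $\varphi\,\mathsf U\,\psi$ holds if, for some $k\ge i$, $(T,k)\models\psi$ and $(T,j)\models\varphi$ for all $j\in[i,k)$.
- $\varphi\,\mathsf R\,\psi$ holds if, for every $k\ge i$, $(T,k)\models\psi$ or $(T,j)\models\varphi$ for some $j\in[i,k)$.

The derived operators $\mathsf F\varphi$ and $\mathsf G\varphi$ say that $(T,k)\models\varphi$ for some, respectively all, $k\ge i$. We write $T\models\varphi$ for $(T,0)\models\varphi$. A formula is *valid* if every team satisfies it. It *entails* $\psi$ if every team satisfying it satisfies $\psi$.

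The following standard facts follow by induction. The empty team satisfies every formula. Satisfaction passes to subteams (*downward closure*). It depends only on the restriction of the traces to the propositions in the formula (*locality*). A formula built from literals by $\wedge,\vee,\mathsf X,\mathsf G$ is *flat*: a team satisfies it iff each of its traces does so classically. Downward closure gives
$$(T,i)\models\neg p\vee\psi\iff(\{t\in T:p\in t(i)\},i)\models\psi.\tag{1}$$

Let $\overline T$ be the set of traces each of whose finite prefixes is a prefix of a member of $T$.

**Lemma 1.** For every TeamLTL formula $\varphi$, $(T,i)\models\varphi$ iff $(\overline T,i)\models\varphi$.

*Proof.* The direction from right to left is downward closure. For the other direction, use induction on $\varphi$. A literal concerns one position, and the same letters occur there in $T$ and in $\overline T$. For disjunction, use $\overline{T_1\cup T_2}=\overline{T_1}\cup\overline{T_2}$. The remaining semantic clauses do not change the team. ∎

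Call a relation on $\mathbb N$ *simple* if it is given by a Boolean combination of conditions
$$u\le v+k,\qquad u=k,\qquad u\equiv k\pmod m,$$
where $u,v$ are variables and $k\in\mathbb Z$, $m\ge1$ are constants.

Fix distinct propositions $p_1,\dots,p_r$. The *code* of $(n_1,\dots,n_r)$ is the trace in which each $p_j$ holds exactly at time $n_j+1$. Write $C(B)$ for the set of codes of the tuples in $B$. The first four coordinates are always coded by $a,b,c,d$.

**Lemma 2.** From a nonempty simple relation $B$ one can compute a Kripke structure $K_B$ with $T(K_B)=\overline{C(B)}$.

*Proof.* A finite automaton can check that each $p_j$ occurs exactly once, at a positive time. It can also check each of the three kinds of condition. So $\{w:w\emptyset^\omega\in C(B)\}$ is effectively regular. Hence so is its prefix closure $L$, which is the set of finite prefixes of members of $C(B)$.

Take a deterministic automaton for $L$, with initial state $q_0$ and transition function $\mu$. The states of $K_B$ are pairs $(A,q)$, labelled $A$, where $A$ is a letter and $q$ is accepting. There is an edge $(A,q)\to(A',q')$ when $q'=\mu(q,A')$. The initial state is $(\emptyset,\mu(q_0,\emptyset))$, and we keep only reachable states.

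Every word in $L$ has a one-letter extension in $L$, so there are no dead ends. The traces of $K_B$ are exactly the infinite words with all prefixes in $L$. ∎

## 3. A Henkin normal form for $\Sigma^1_1$

A *machine* has finitely many states, one of them initial, and $k$ counters over $\mathbb N$, initially zero. Each transition reads one input letter, tests each counter for being zero or positive, and adds $-1$, $0$ or $1$ to each counter. Machines may be nondeterministic. Some transitions are *accepting*. An infinite word is accepted if some infinite run on it uses accepting transitions infinitely often.

We view $Z=(Z_1,\dots,Z_n)\in(2^{\mathbb N})^n$ as an infinite word over $\{0,1\}^n$. The case $n=0$ is allowed.

**Lemma 3.** From a $\Sigma^1_1$ formula $\theta(Z_1,\dots,Z_n)$ one can compute a machine $M$ with the following property. There is a strictly increasing $\lambda_0:\mathbb N\to\mathbb N$ such that, for all $Z$, $M$ accepts $Z$ iff $\theta(Z\circ\lambda_0)$ holds.

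*Proof.* Kleene's normal form [13] effectively gives a decidable $P$ such that
$$\theta(Z)\iff\exists h\in\mathbb N^{\mathbb N}\ \forall s\ P(Z{\restriction}s,h{\restriction}s).$$
Code $h$ by $Y=0^{h(0)}1\,0^{h(1)}1\cdots$. For words $u,v$ of equal length, let $P'(u,v)$ say that $P(u{\restriction}j,h{\restriction}j)$ holds for every $j$ up to the number of ones in $v$, with $h{\restriction}j$ decoded from $v$. Then $P'$ is decidable. Moreover, $\theta(Z)$ holds iff some $Y$ with infinitely many ones satisfies $P'(Z{\restriction}s,Y{\restriction}s)$ for all $s\ge1$.

Deterministic counter programs compute all computable functions [14]. We run two such programs in lockstep, on disjoint counters. Both work in rounds $s=0,1,\dots$.

The *worker* receives a letter $\xi_s\in\{0,1\}^n$ and a bit $\eta_s$ at the start of round $s$. It stores them and evaluates $P'(\xi_0\cdots\xi_s,\eta_0\cdots\eta_s)$. If the result is false, it blocks the run. Otherwise it idles until the next round. There are finitely many possible histories up to round $s$, so the work in that round takes at most $N(s)$ steps for a computable function $N$.

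The *clock* has no input. In round $s$ it computes $N(s)$, counts down from $N(s)+1$, and then starts the next round of both programs. Thus the worker always has enough time. Round $s$ starts at a time $\lambda_0(s)$ that is independent of what the worker receives.

At the start of round $s$, $M$ takes the current input letter as $\xi_s$ and guesses $\eta_s$. It ignores all other input letters. The accepting transitions are those that start a round and guess $1$. Hence $M$ accepts $Z$ iff $\theta(Z\circ\lambda_0)$ holds. ∎

Put
$$\mathcal I=\{f:\mathbb N\to\mathbb N\mid f(x)\ge x\text{ for all }x\},\qquad E=\{(x,y,x',y'):x\le y,\ x'\le y'\}.$$

**Lemma 4.** From a $\Sigma^1_1$ formula $\theta(Z_1,\dots,Z_n)$ one can compute simple relations $Q_\sigma\subsetneq E$, for $\sigma\in\{0,1\}^n$, with the following property. There is a strictly increasing $\lambda$ such that, for all $Z$,
$$\theta(Z\circ\lambda)\iff\exists f,g\in\mathcal I\ \forall x,x'\ \ Q_{Z(x)}\big(x,f(x),x',g(x')\big).\tag{2}$$

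*Proof.* Take $M$ from Lemma 3, with $k$ counters and transitions numbered $0,\dots,D-1$. Let $\varepsilon_j(\delta)$ be the update of counter $j$ by transition $\delta$, and put $m=k+1$. For a tuple in $E$, write
$$j=x\bmod m,\qquad y-x=Dv+\delta,\qquad y'-x'=Dv'+\delta',$$
with $0\le\delta,\delta'<D$. Define $Q_\sigma$ by the following conditions.

1. If $x=x'$, then $y=y'$.
2. If $x'=x+1$ and $j<k$, then $\delta'=\delta$.
3. If $x=0$, then $\delta$ starts in the initial state. If $1\le x\le k$, then $v=0$.
4. If $j=0$, then $\delta$ reads $\sigma$. If $j\ge1$, then the value $v$ passes the test of $\delta$ on counter $j$.
5. If $x'=x+m$, then $\delta'$ starts in the state where $\delta$ ends. If also $j\ge1$, then $v'=v+\varepsilon_j(\delta)$.
6. If $x'=x+m$, $j=0$ and $\delta$ is not accepting, then $v'=v-1$.

These relations are simple. The numbers $j,\delta,\delta'$ are determined by the residues of the coordinates modulo $mD$. The condition $v=0$ means $y<x+D$. When $x'=x+m$ and $\delta,\delta'$ are fixed, the condition $v'=v+\varepsilon$ means
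$$y'=y+m+D\varepsilon+\delta'-\delta.$$
By condition 1, $(0,0,0,1)\in E\setminus Q_\sigma$.

Suppose $f,g$ satisfy the right side of (2). Condition 1 gives $f=g$. By condition 2 we can write
$$f(m\ell+j)=m\ell+j+Dv_{\ell,j}+\delta_\ell\qquad(\ell\in\mathbb N,\ 0\le j\le k),\tag{3}$$
with $v_{\ell,j}\in\mathbb N$ and $0\le\delta_\ell<D$. Conditions 3–5 say that $\delta_0\delta_1\cdots$ is a run of $M$ on $Z(0)Z(m)Z(2m)\cdots$ in which counter $j\ge1$ has value $v_{\ell,j}$ before step $\ell$. By condition 6, the natural number $v_{\ell,0}$ decreases at every non-accepting step. So there are infinitely many accepting steps.

Conversely, take an accepting run $\delta_0\delta_1\cdots$ on this word, with counter values $v_{\ell,j}$ for $j\ge1$. Let $v_{\ell,0}$ be the least $r\ge0$ such that $\delta_{\ell+r}$ is accepting. Define $f=g$ by (3). All six conditions hold.

Thus (2) holds with $\lambda(s)=m\lambda_0(s)$. ∎

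Since $\lambda$ is injective, the map $Z_i\mapsto Z_i\circ\lambda$ is onto $2^{\mathbb N}$. Hence replacing $\theta(Z)$ by $\theta(Z\circ\lambda)$ does not change the truth of a sentence obtained by quantifying the $Z_i$.

## 4. The lower bound in Theorem A

We use the formula
$$H=\mathsf G(\neg a\vee\mathsf F\neg b)\ \vee\ \mathsf G(\neg c\vee\mathsf F\neg d).$$
Complementing the labels $b$ and $d$ in the Kripke structure turns an instance for $H$ into an equivalent instance for the formula in Theorem A.

**Lemma 5.** Let $B\subseteq\mathbb N^r$ with $r\ge4$. Then $C(B)\models H$ iff there are $f,g\in\mathcal I$ such that no tuple in $B$ has the form $(x,f(x),x',g(x'),\dots)$.

*Proof.* Let $S\subseteq B$. No code has $a$ at time $0$. At time $x+1$, the members of $C(S)$ with $a$ are the codes of the tuples with first coordinate $x$. This subteam satisfies $\mathsf F\neg b$ at that time iff, for some $y\ge x$, none of these tuples has second coordinate $y$.

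By (1), $C(S)$ therefore satisfies the left disjunct of $H$ iff there is $f\in\mathcal I$ such that $y\ne f(x)$ for all $(x,y,\dots)\in S$. Likewise, it satisfies the right disjunct iff there is $g\in\mathcal I$ such that $y'\ne g(x')$ for all $(x,y,x',y',\dots)\in S$.

For given $f$ and $g$, the set $B$ is a union of two such sets exactly when each of its tuples satisfies $y\ne f(x)$ or $y'\ne g(x')$. ∎

Let $\theta$ be a $\Sigma^1_1$ sentence. Apply Lemma 4 with $n=0$ to obtain $Q$, and put $B=E\setminus Q$. This relation is simple and nonempty. By Lemmas 2, 1, 5 and 4,
$$T(K_B)\models H\iff C(B)\models H\iff\exists f,g\in\mathcal I\ \forall x,x'\ Q(x,f(x),x',g(x'))\iff\theta.$$
Since $K_B$ is computable from $\theta$, model checking $H$ is $\Sigma^1_1$-hard. ∎

## 5. The upper bound in Theorem A

The semantics of $\vee$ quantifies over subsets of a possibly uncountable team. We show that countably many choices suffice.

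We first define the extended logic, following [4]. The *Boolean disjunction* $\varphi\sqcup\psi$ holds at $(T,i)$ if $\varphi$ or $\psi$ holds there. A *generalised atom* is given by classical LTL formulas $\chi_1,\dots,\chi_r$ and a family $\mathcal A$ of subsets of $\{0,1\}^r$. Let $\mathrm{val}(t,i)$ be the vector of truth values of the $\chi_j$ on $t$ at time $i$. The atom holds at $(T,i)$ iff
$$\{\mathrm{val}(t,i):t\in T\}\in\mathcal A.$$
Dependence and inclusion atoms have this form. So do literals, with $r=1$ and $\mathcal A=\{\emptyset,\{1\}\}$. The extended logic need not be downward closed.

An *unfolding* of $(\varphi,i_0)$ is a tree whose nodes are labelled by a subformula occurrence and a time. The root is labelled $(\varphi,i_0)$. The children of a node labelled $(\psi,i)$ are as follows.

| $\psi$ | Labels of the children |
|---|---|
| $\psi_1\wedge\psi_2$ or $\psi_1\vee\psi_2$ | $(\psi_1,i)$ and $(\psi_2,i)$ |
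| $\psi_1\sqcup\psi_2$ | one of $(\psi_1,i)$ and $(\psi_2,i)$ |
| $\mathsf X\psi_1$ | $(\psi_1,i+1)$ |
| $\psi_1\,\mathsf U\,\psi_2$ | for one $k\ge i$: $(\psi_2,k)$ and all $(\psi_1,j)$ with $i\le j<k$ |
| $\psi_1\,\mathsf R\,\psi_2$ | either all $(\psi_2,j)$ with $j\ge i$; or, for one $k\ge i$, $(\psi_1,k)$ and all $(\psi_2,j)$ with $i\le j\le k$ |

A node $v$ labelled by an atom and a time $i$ is a leaf. It also carries a chosen set $V_v$ from the atom's family $\mathcal A$. We write $\mathrm{val}_v(t)$ for that atom's vector $\mathrm{val}(t,i)$.

An unfolding is countable and has height at most $|\varphi|$. Identifying each node with the sequence of labels leading to it, we code an unfolding by a subset of $\mathbb N$. Being such a code is an arithmetical condition.

Define sets of traces $S_v$ from the leaves upwards. At a leaf, $S_v=\{t:\mathrm{val}_v(t)\in V_v\}$. At a $\vee$-node, take the union of the children's sets. At any other node, take their intersection. Write $S(\tau)$ for the set at the root of the unfolding $\tau$.

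**Lemma 6.** $(T,i_0)\models\varphi$ iff some unfolding $\tau$ of $(\varphi,i_0)$ satisfies:

- **(a)** $T\subseteq S(\tau)$.
- **(b)** For every leaf $v$ and every $\beta\in V_v$, some $t\in T$ has $\mathrm{val}_v(t)=\beta$ and lies in $S_u$ for every $u$ on the path from the root to $v$.

*Proof.* Suppose $(T,i_0)\models\varphi$. Follow the semantic clauses downwards from the root. This gives an unfolding and teams $T_v$ satisfying the labels of their nodes. The root has team $T$. At a $\vee$-node the team is the union of the children's teams, and elsewhere the children inherit it. At each leaf choose $V_v=\mathrm{val}_v(T_v)$.

Induction from the leaves gives $T_v\subseteq S_v$, and hence (a). For (b), take $t\in T_v$ with $\mathrm{val}_v(t)=\beta$. It lies in $T_u\subseteq S_u$ for every $u$ on the path to $v$.

Conversely, assume (a) and (b). Let $T_v$ be the intersection of $T$ with all $S_u$ on the path from the root to $v$, inclusive. By (a), the root has team $T$. At a $\vee$-node, $T_v$ is the union of the children's teams. At any other inner node, each child $u$ has $S_u\supseteq S_v$, so $T_u=T_v$. At a leaf, $T_v\subseteq S_v$ and (b) give $\mathrm{val}_v(T_v)=V_v$, so the atom holds. By induction from the leaves, every $T_v$ satisfies the label of $v$. ∎

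Next define the *clauses* of a node, which are finite sets of leaves. A leaf $v$ has the single clause $\{v\}$. A clause of a $\vee$-node is the union of one clause from each child. A clause of any other node is a clause of one of its children. Every clause has at most $|\varphi|$ elements. The clauses of $\tau$ are those of its root, and their set is arithmetical in $\tau$. By distributivity,
$$t\in S(\tau)\iff\text{every clause of }\tau\text{ contains a leaf }v\text{ with }\mathrm{val}_v(t)\in V_v.\tag{4}$$

Now let $T=T(K)$. For a single clause, the condition in (4) is a classical LTL property of $t$. Whether all traces of $K$ have this property is decidable [15]. Hence (a) is arithmetical in $\tau$.

Condition (b) asks for countably many traces, which can be coded together by one subset of $\mathbb N$. Membership in $T(K)$ is arithmetical, since by König's lemma it suffices to check finite prefixes. Classical LTL satisfaction and membership in $S_u$ are arithmetical too.

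So from $K$ and $\varphi$ we can compute a $\Sigma^1_1$ sentence that is true iff $T(K)\models\varphi$. This completes the proof of Theorem A. ∎

For pure TeamLTL, from now on we use only unfoldings with $V_v=\{1\}$ at every leaf.

**Corollary 7.** For a TeamLTL formula $\varphi$, $(T,i)\models\varphi$ iff $T\subseteq S(\tau)$ for some unfolding $\tau$ of $(\varphi,i)$. The set $S(\tau)$ is defined by a set of propositional clauses in the variables $(p,j)$, each with at most $|\varphi|$ literals.

*Proof.* Enlarging each $V_v$ to $\{1\}$ preserves (a). In the converse direction of Lemma 6, condition (b) was used only at the leaves, and for a literal $T_v\subseteq S_v$ already suffices. The last assertion is (4). ∎

## 6. Entailment: proof of Theorem B

**Upper bound.** By Corollary 7, $\varphi$ entails $\psi$ iff for every unfolding $\tau$ of $(\varphi,0)$ there is an unfolding $\tau'$ of $(\psi,0)$ with $S(\tau)\subseteq S(\tau')$. For the forward direction, apply the entailment to the team $S(\tau)$.

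By propositional compactness, this inclusion holds iff each clause of $\tau'$ follows from finitely many clauses of $\tau$. That condition is arithmetical. Hence entailment and equivalence are in $\Pi^1_2$.

**Lower bound.** Consider a sentence $\forall Z\,\theta(Z)$ with $\theta\in\Sigma^1_1$. Take $Q_0,Q_1$ from Lemma 4, and put
$$B=\{(x,y,x',y',x+\sigma):\sigma\in\{0,1\},\ (x,y,x',y')\in E\setminus Q_\sigma\}.$$
This relation is simple and nonempty. Code its last coordinate by $e$. For $Z\in2^{\mathbb N}$, let $B_Z$ consist of the tuples of $B$ with $\sigma=Z(x)$. By Lemmas 4 and 5,
$$\forall Z\,\theta(Z)\iff C(B_Z)\models H\text{ for all }Z.\tag{5}$$

Let $\Delta=\mathsf G(\neg a\vee\mathsf F e)$. On subteams of $C(B)$, it expresses the Boolean dependence atom "$x$ determines $\sigma$". We claim that the right side of (5) holds iff every subteam of $T(K_B)$ satisfying $\Delta$ satisfies $H$.

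Each $C(B_Z)$ is such a subteam, which proves one direction. For the other, assume the right side of (5), and let $T\subseteq\overline{C(B)}$ satisfy $\Delta$.

A trace of $T$ with $a$ at time $x+1$ has $e$ at exactly one time, either $x+1$ or $x+2$. By $\Delta$, all such traces agree on this time. Call it $x+1+Z(x)$, and put $Z(x)=0$ if there is no such trace. Every sufficiently long prefix of such a trace is a prefix of a member of $C(B_Z)$. Hence
$$T\subseteq\overline{C(B_Z)}\cup T_0,$$
where $T_0$ is the set of traces on which $a$ never holds.

By Lemma 1, $\overline{C(B_Z)}\models H$. By (1), we may add $T_0$ to the left part of a witnessing split. Downward closure gives $T\models H$, proving the claim.

Finally, introduce a fresh proposition for each state of $K_B$. Let $\chi_s$ be the conjunction of literals saying that $s$ is the only true state proposition and that the original propositions agree with the label of $s$. With $s_0$ the initial state, put
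$$\kappa=\chi_{s_0}\wedge\mathsf G\bigvee_{s\to s'}(\chi_s\wedge\mathsf X\chi_{s'}).\tag{6}$$
This formula is flat. The restrictions of its models to the original propositions are exactly the subteams of $T(K_B)$.

Therefore $\forall Z\,\theta(Z)$ holds iff $\kappa\wedge\Delta$ entails $H$. This in turn holds iff $\kappa\wedge\Delta$ is equivalent to $\kappa\wedge\Delta\wedge H$. ∎

## 7. Validity: proof of Theorem C

Fix $\varphi$, put $w=|\varphi|$, and work over the propositions of $\varphi$. Call a team *$h$-shallow* if membership in it is decided by a decision tree of depth at most $h$ that queries variables $(p,j)$. By downward closure, $\varphi$ is valid iff the team of all traces satisfies it. That team is $0$-shallow.

**Lemma 8.** Let $T$ be $h$-shallow, and let $\psi_1\vee\psi_2$ be a subformula of $\varphi$. If $(T,i)\models\psi_1\vee\psi_2$, then there is a witnessing split into two $(h+w^2)$-shallow teams.

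*Proof.* By Corollary 7, $T\subseteq S_1\cup S_2$, where $(S_j,i)\models\psi_j$ and $S_j$ is defined by a set $\Gamma_j$ of clauses with at most $w$ literals each.

Given a trace, first run the decision tree for $T$. If it rejects, put the trace in neither part. Otherwise, every trace consistent with the answers lies in $S_1\cup S_2$.

Call a clause *live* if some trace consistent with the answers so far falsifies it. Repeat the following step.

- If $\Gamma_1$ has no live clause, put the trace in $T_1$ and stop.
- Otherwise, if $\Gamma_2$ has no live clause, put it in $T_2$ and stop.
- Otherwise, query all variables of the first live clause of $\Gamma_1$ in some fixed order.

In the third case, the chosen clause shares a previously unqueried variable with every live clause of $\Gamma_2$. If it did not, some consistent trace would falsify both clauses and so lie outside $S_1\cup S_2$.

A clause that is live now was live at all earlier steps. If the third case occurred $w+1$ times, some clause of $\Gamma_2$ would therefore contain $w+1$ distinct variables. So at most $w^2$ further queries are made. By construction, $T=T_1\cup T_2$ and $T_j\subseteq S_j$. ∎

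A *shape* $\pi$ is a decision tree in which the times in the queries are distinct variables $\bar z$. Assigning numbers to these variables defines a team $T_\pi(\bar z)$. Up to renaming, there are finitely many shapes of each depth.

By recursion on subformulas $\psi$, we compute for any shape $\pi$ a first-order formula over $(\mathbb N,<)$, with free variables $i,\bar z$, that expresses $(T_\pi(\bar z),i)\models\psi$.

- For a literal, the answer depends only on the equalities among $i,\bar z$, and can be computed from them.
- Conjunction and the temporal operators leave the team unchanged, and their semantic clauses are first-order.
- For disjunction, take a finite disjunction over pairs of shapes $\pi_1,\pi_2$ of depth at most $\operatorname{depth}(\pi)+w^2$, and quantify their parameters existentially. Assert that the two teams satisfy the respective disjuncts and have union $T_\pi(\bar z)$. The last condition again depends only on equalities among the parameters. Lemma 8 shows that this translation is correct.

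Apply this construction to $\varphi$, time $0$ and the tree that accepts without a query. The first-order theory of $(\mathbb N,<)$ is decidable, so validity is decidable. ∎

## 8. Inquisitive LTL: proof of Theorem D

InqLTL [6] is built from $\bot$ and propositions using $\wedge,\sqcup,\to,\mathsf X,\mathsf U,\mathsf R$. Only the empty team satisfies $\bot$. The implication $\varphi\to\psi$ holds at $(T,i)$ if every subteam of $T$ that satisfies $\varphi$ at time $i$ also satisfies $\psi$ at time $i$. The other clauses are as before, and $\neg\varphi$ abbreviates $\varphi\to\bot$.

The logic is downward closed, and $\neg\neg\psi$ holds iff every trace in the team satisfies $\psi$ classically [6, §3]. Locality again follows by induction. For flat $\gamma$, downward closure gives
$$(T,i)\models\gamma\to\psi\iff(\{t\in T:\gamma\text{ holds on }t\text{ at time }i\},i)\models\psi.\tag{7}$$

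### Upper bound

We claim that if $(T,i)\not\models\varphi$, then $\varphi$ fails at time $i$ on a countable subteam of $T$. We use induction on $\varphi$. For atoms, one trace suffices.

If $\psi_1\to\psi_2$ fails, take a subteam satisfying $\psi_1$ but not $\psi_2$. By induction, shrink it to a countable team that fails $\psi_2$. It still satisfies $\psi_1$, so it fails the implication.

For the other operators, choose a countable witness for each immediate subformula and each time at which that subformula fails on $T$. By downward closure, the union of these witnesses agrees with $T$ on all immediate subformulas at all times. So it also fails $\varphi$ at time $i$.

Thus a team satisfies $\varphi$ iff all its countable subteams do. Countable teams and their subteams are coded by subsets of $\mathbb N$. The semantic clauses therefore translate both model checking and validity into second-order arithmetic.

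### Lower bound

Every sentence of second-order arithmetic can be effectively written with an alternating prefix $\forall\exists\cdots\forall\exists$ of set quantifiers and an arithmetical matrix [13]. It can therefore be written as
$$\neg\exists Z_1\,\neg\exists Z_2\cdots\neg\exists Z_n\,\neg\theta(Z_1,\dots,Z_n),$$
with $\theta$ arithmetical. Apply Lemma 4 to $\theta$, and define
$$\Theta_n(Z_1,\dots,Z_n)=\neg\theta(Z\circ\lambda),\qquad\Theta_{i-1}=\neg\exists Z_i\,\Theta_i.$$
The given sentence is equivalent to $\Theta_0$.

Let $W$ be the simple relation consisting of the tuples
$$(x,y,x',y',x+\sigma_0,\dots,x+\sigma_n),$$
where $(x,y,x',y')\in E$, the bits $\sigma_1,\dots,\sigma_n$ are arbitrary, and the bit $\sigma_0$ is $0$ iff $Q_{\sigma_1\dots\sigma_n}(x,y,x',y')$ holds. Code the last coordinates by $e_0,\dots,e_n$. Thus $e_j$ holds at the same time as $a$ iff $\sigma_j=0$.

Let $W[Z_1,\dots,Z_i]$ consist of the tuples with $\sigma_j=Z_j(x)$ for $1\le j\le i$. By downward induction on $i$, we construct formulas $\Phi_i$ such that
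$$C(W[Z_1,\dots,Z_i])\models\Phi_i\iff\Theta_i(Z_1,\dots,Z_i).\tag{8}$$

For conjunctions of literals $\gamma_1,\dots,\gamma_r$, put
$$\mathrm{Miss}(\gamma_1,\dots,\gamma_r)=\mathsf X\mathsf F\big(\gamma_1\to\mathsf F(\gamma_2\to\cdots\mathsf F(\gamma_r\to\bot)\cdots)\big).$$
By (7), a team satisfies this formula iff there are times $1\le k_1\le\dots\le k_r$ such that none of its traces satisfies every $\gamma_j$ at the corresponding time $k_j$.

*The case $i=n$.* Let
$$\Phi_n=\big(\mathsf G(a\to\mathsf Fb)\wedge\mathsf G(c\to\mathsf Fd)\wedge\mathsf G(a\to e_0)\big)\to\big(\mathrm{Miss}(a,c)\sqcup\mathrm{Miss}(c,a)\big).$$
This formula fails on $C(W[Z_1,\dots,Z_n])$ iff there is $S\subseteq W[Z_1,\dots,Z_n]$ in which:

- $x$ determines $y$, and $x'$ determines $y'$;
- every tuple has $\sigma_0=0$;
- every pair $(x,x')\in\mathbb N^2$ occurs.

Such an $S$ exists iff there are $f,g$ as in (2). This proves (8) for $i=n$.

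*From $i$ to $i-1$.* For each choice of bits $\rho=(\rho_{i+1},\dots,\rho_n)$, put
$$a_\rho=a\wedge\bigwedge_{\rho_j=0}e_j\wedge\bigwedge_{\rho_j=1}\neg e_j.$$
Let $\Psi_i$ be the Boolean disjunction of the formulas $\mathrm{Miss}(\gamma_1,\dots,\gamma_4)$, over all $\rho$ and all orderings $\gamma_1,\dots,\gamma_4$ of $a_\rho,b,c,d$ with $a_\rho$ before $b$ and $c$ before $d$. For $S\subseteq W$, the formula $\Psi_i$ fails on $C(S)$ iff every combination of $(x,y,x',y')\in E$ and bits $\sigma_{i+1},\dots,\sigma_n$ occurs in $S$. Define
$$\Phi_{i-1}=\big(\mathsf G(a\to\mathsf Fe_i)\wedge\Phi_i\big)\to\Psi_i.$$

Let $S\subseteq W[Z_1,\dots,Z_{i-1}]$. The team $C(S)$ satisfies $\mathsf G(a\to\mathsf Fe_i)$ iff $x$ determines $\sigma_i$ in $S$. This means that $S\subseteq W[Z_1,\dots,Z_i]$ for some $Z_i$. The latter set contains exactly one tuple for each of the combinations above. Hence $C(S)$ satisfies $\mathsf G(a\to\mathsf Fe_i)$ and fails $\Psi_i$ iff $S=W[Z_1,\dots,Z_i]$ for some $Z_i$.

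By the induction hypothesis, $\Phi_{i-1}$ therefore fails on $C(W[Z_1,\dots,Z_{i-1}])$ iff $\exists Z_i\,\Theta_i$ holds. This proves (8).

*Conclusion.* The members of $T(K_W)=\overline{C(W)}$ in which all of $a,b,c,d$ occur are exactly the members of $C(W)$. Indeed, all sufficiently long prefixes of such a trace determine the same tuple of $W$. Put
$$\Phi=\neg\neg(\mathsf Fa\wedge\mathsf Fb\wedge\mathsf Fc\wedge\mathsf Fd)\to\Phi_0.$$
By (7) and (8), $T(K_W)\models\Phi$ iff the given sentence is true.

For validity, form $\kappa$ as in (6) for $K_W$, writing $\sqcup$ in place of $\vee$. By locality and downward closure, $\neg\neg\kappa\to\Phi$ is valid iff $T(K_W)\models\Phi$. ∎

## References

1. J. Ebbing, L. Hella, P. Lohmann, J. Virtema. Boolean dependence logic and partially-ordered connectives. arXiv preprint, June 2014.
2. A. Krebs, A. Meier, J. Virtema, M. Zimmermann. Team semantics for the specification and verification of hyperproperties. MFCS 2018. arXiv:1709.08510.
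3. A. Krebs, A. Meier, J. Virtema, M. Zimmermann. Synchronous team semantics for temporal logics. arXiv:2409.18667.
4. J. Virtema, J. Hofmann, B. Finkbeiner, Juha Kontinen, F. Yang. Linear-time temporal logic with team semantics: expressivity and complexity. FSTTCS 2021. arXiv:2010.03311.
5. M. Lück. On the complexity of linear temporal logic with team semantics. *Theoretical Computer Science*, 2020. arXiv:2004.12682.
6. L. Bozzelli, T. Litak, M. Mittelmann, A. Murano. Inquisitive team semantics of LTL. Extended version, arXiv:2505.10700.
7. Jarmo Kontinen. Coherence and computational complexity of quantifier-free dependence logic formulas. *Studia Logica* 101, 2013.
8. D. Harel, A. Pnueli, J. Stavi. Propositional dynamic logic of nonregular programs. *Journal of Computer and System Sciences* 26, 1983.
9. O. Finkel. Highly undecidable problems for infinite computations. *RAIRO Theoretical Informatics and Applications* 43, 2009.
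10. F. Yang. Expressing second-order sentences in intuitionistic dependence logic. *Studia Logica* 101, 2013.
11. Juha Kontinen, I. Ciardelli. On the expressive power of inquisitive team logic and inquisitive first-order logic. arXiv:2603.08646.
12. M. Blum, R. Impagliazzo. Generic oracles and oracle classes. FOCS 1987.
13. H. Rogers. *Theory of Recursive Functions and Effective Computability*. McGraw-Hill, 1967.
14. M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
15. A. P. Sistla, E. M. Clarke. The complexity of propositional linear temporal logics. *Journal of the ACM* 32, 1985.
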